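\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AffCone}{AffCone}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\G{{\mathbb G}}
\def\O{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sit}[theorem]{}

\begin{document}

\title[Affine cones over cubic surfaces]{A short proof that affine cones over
cubic surfaces are flexible in codimension one}
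\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a very ample divisor on a smooth cubic surface, not proportional to
the anticanonical class. Perepechko's theorem states that the special
automorphism group of the corresponding affine cone has an open orbit, on which
it acts infinitely transitively. We give a short proof that treats all such
polarizations at once. The required cylinders come from two lines, chosen so
that their $H$-degrees are as close as possible to the mean degree of the
27 lines without being equal to it.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed and has characteristic zero. For
an affine variety $X$, let $\SAut X$ be the \emph{special automorphism group},
that is, the group generated by the actions of the additive group $\G_a$ on
$X$. A smooth point of $X$ is \emph{flexible} if the velocity vectors of these
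actions span the tangent space at this point. An action is \emph{infinitely
transitive} if it is $m$-transitive for every $m$. These notions are linked by
the following general result.

\begin{theorem}[{\cite[Section 1, Theorem 2.2, Proposition 5.1]{AFKKZ}}]
\label{th:AFKKZ}
For an irreducible affine variety $X$ with $\dim X\ge2$, the following are
equivalent:
\begin{enumerate}
\item $X$ has a nonempty open subset of flexible points;
\item $\SAut X$ has an open orbit in $X$;
\item every $\SAut X$-invariant rational function on $X$ is constant.
\end{enumerate}
If they hold, then the action on the open orbit is infinitely transitive.
\end{theorem}

As in \cite{Per}, such a variety is called \emph{flexible in codimension one}.
The term \emph{generically flexible} is used for the same property in
\cite{Per23}.

On del Pezzo surfaces of degree at least $4$, every very ample divisor gives a
cone whose smooth points are all flexible \cite{AKZ,P13,PW16}. On a cubic
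surface, Cheltsov, Park and Won showed that the cone carries a nontrivial
$\G_a$-action exactly when the polarization is not proportional to the
anticanonical class \cite{CPW13,CPW15}. Perepechko's theorem
\cite[Theorem 7.1, Corollary 7.2]{Per} says that all these cones are flexible
in codimension one. His argument divides the interior of the effective cone
into fifteen types of polyhedral cones and matches them with five collections
of cylinders, found with the help of a computer. This method is developed
further in \cite{Per23}.

We reprove the theorem, see Theorem~\ref{th:main}, with no subdivision and no
computer. Any line on the surface meets five pairs of coplanar lines. Suppose
that in each pair the two lines have different degrees with respect to the
polarization $H$. Then contracting the five lines of smaller degree produces
two $H$-polar cylinders. A minimality argument shows that at least two lines
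have this property. On the other hand, a nonconstant invariant of $\SAut X$
would force the line to be unique. Apart from Theorem~\ref{th:AFKKZ}, only
textbook facts are used. In particular, the existence theorem of \cite{CPW15}
for cubic surfaces is obtained along the way.

The cylinders themselves are not new. They are those of
\cite[Examples 4.1.2 and 4.1.6]{CPW15}, and they are used in pairs in
\cite[Section 5]{Per}. The passage from a polar cylinder to a $\G_a$-action on
the cone is due to Kishimoto, Prokhorov and Zaidenberg \cite{KPZ11}, and our
criterion is a variant of \cite[Theorem 2.4]{Per} and \cite[Lemma 1.2]{MPS}.
Degrees of components of singular fibers are also used to select polar open
sets in \cite{KLS}, on other surfaces. What appears to be new is the choice of
lines in Lemma~\ref{l:lines}, the uniform polarity statement in
Proposition~\ref{pr:polar}, and the use of a second line to exclude invariants.
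The last point also closes a gap in \cite{Per} that concerns non-effective
divisors, see Example~\ref{ex}.

Section~\ref{s:crit} contains the criterion. The two lines are chosen in
Section~\ref{s:cubic}. In Section~\ref{s:cyl} we attach a pair of cylinders to
a line, and in Section~\ref{s:pairs} we establish two properties of this pair.
The theorem is deduced in Section~\ref{s:flex}.

\section{Flexibility criterion}\label{s:crit}

Let $H$ be a very ample divisor on a smooth projective surface $Y$. We write
$X=\AffCone_H Y$ for the cone over the image of $Y$ under $|H|$, $A$ for its
graded coordinate ring, and $\pi\colon X\setminus\{0\}\to Y$ for the
projection. We need cylinders of one shape only.

\begin{definition}[cf.\ \cite{KPZ11}]
A \emph{cylinder} is an open subset $U\subset Y$ together with an isomorphism
$U\cong\Spec\K[u^{\pm1},y]$. Its \emph{fibers} are the affine lines
$u=\mathrm{const}$. It is \emph{$H$-polar} if some effective $\QQ$-divisor
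$\QQ$-linearly equivalent to $H$ has support $Y\setminus U$. An irreducible
curve $C\subset Y$ is \emph{$U$-invariant} if $C\cap U$ is empty or is a fiber.
\end{definition}

\begin{proposition}\label{pr:crit}
Assume that $\SAut X$ has no open orbit. Then there are an integer $k\ge0$ and
a nonzero divisor $D\sim kH$, not necessarily effective, whose components are
$U$-invariant for every $H$-polar cylinder $U$.
\end{proposition}

\begin{proof}
Homogeneous rational functions of degree $k$ on $X$ are the same as rational
sections of $\O_Y(kH)$. If $t\ne0$ is such a function of degree $1$, then
$\K(X)=\K(Y)(t)$. So every $f\in\K(X)$ has a Laurent expansion $f=\sum_k f_k$
with $f_k\in\K(Y)\,t^k$. The terms $f_k$ do not depend on $t$, because $t$ is
unique up to a factor from $\K(Y)$.

Theorem~\ref{th:AFKKZ} provides a nonconstant invariant $f$. Fix a nonconstant
term $f_k$ and let $D\sim kH$ be its divisor on $Y$. Then $D\neq0$, since
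otherwise $k=0$ and $f_0$ is regular on $Y$, hence constant.

Let $U$ be an $H$-polar cylinder. As $A_d=H^0(Y,\O_Y(dH))$ for large $d$, we
have $\pi^{-1}(U)=\{g\ne0\}$ for some homogeneous $g\in A$ of positive degree.
As $\Pic U=0$, we may take for $t$ a section that trivializes $\O_Y(H)$ over
$U$. Then
\[A[g^{-1}]=\K[u^{\pm1},t^{\pm1},y],\]
and the unit $g$ does not involve $y$. For large $N$, the locally nilpotent
derivation $g^N\partial/\partial y$ sends a finite set of generators of $A$
into $A$. It therefore defines a $\G_a$-action on $X$, whose field of
invariants is $\K(u,t)$. Thus $f\in\K(u,t)$ and $f_k\in\K(u)\,t^k$, so $D|_U$
is a linear combination of fibers. Finally, if $k<0$, we replace $(k,D)$ by
$(-k,-D)$.
\end{proof}

\section{Cubic surfaces}\label{s:cubic}

From now on $Y$ is a smooth del Pezzo surface of degree $3$, embedded
anticanonically as a cubic in $\PP^3$. The word \emph{line} refers to this
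embedding. We use two classical facts, see \cite[Section V.4]{Har} and
\cite[Proposition 7.3]{Reid}.
\begin{itemize}
\item The lines generate $\Pic Y$, and the intersection form is nondegenerate.
\item For a line $\ell\subset Y$, the conics residual to $\ell$ in the planes
through $\ell$ are the fibers of a morphism $Y\to\PP^1$. Exactly five fibers
are singular. They have the form $E_i+E_i'$, $i=1,\dots,5$, where
$\ell,E_i,E_i'$ are three distinct coplanar lines. In particular,
$\ell\cdot E_i=1$ and
\begin{equation}\label{eq:plane}
\ell+E_i+E_i'\sim-K_Y.
\end{equation}
\end{itemize}

\begin{definition}
The line $\ell$ is \emph{$H$-unbalanced} if $H\cdot E_i\ne H\cdot E_i'$ for
all $i=1,\dots,5$.
\end{definition}

\begin{lemma}\label{l:lines}
If $H$ is not proportional to $K_Y$, then $Y$ contains at least two
$H$-unbalanced lines.
\end{lemma}

\begin{proof}
Put $\lambda=-\frac13H\cdot K_Y$, and for every line $\ell$ put
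\[\delta(\ell)=H\cdot\ell-\lambda=(H+\lambda K_Y)\cdot\ell.\]
By \eqref{eq:plane},
\begin{equation}\label{eq:sum}
\delta(\ell)+\delta(E_i)+\delta(E_i')=0.
\end{equation}
Since $H+\lambda K_Y\ne0$ in $\Pic Y\otimes\QQ$, there is a line with
$\delta\ne0$, and by \eqref{eq:sum} there are at least two. List the lines
with $\delta\ne0$ in nondecreasing order of $|\delta|$. If a line $\ell$ of the
list is not $H$-unbalanced, then \eqref{eq:sum} gives
\[\delta(E_i)=\delta(E_i')=-\tfrac12\delta(\ell)\]
for some $i$. So both $E_i$ and $E_i'$ occur in the list before $\ell$. Hence
the first two lines of the list are $H$-unbalanced.
\end{proof}

\section{Cylinders}\label{s:cyl}

\begin{sit}\label{sit:cyl}
Fix an $H$-unbalanced line $\ell$, and label the components of the singular
fibers so that $H\cdot E_i<H\cdot E_i'$. Contracting $E_1,\dots,E_5$, we get a
morphism $\sigma\colon Y\to\FF_n$ onto a Hirzebruch surface, whose ruling is
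induced by the conics residual to $\ell$. Let $F$ be a fiber of the ruling and
$S$ a section with $S^2=-n$.

Since $\ell\cdot E_i=1$, the curve $Q=\sigma(\ell)$ is smooth and rational, it
contains the five points $\sigma(E_i)$, and $\sigma^*Q=\ell+\sum E_i$. Pushing
\eqref{eq:plane} forward gives $Q+F\sim-K_{\FF_n}$. By adjunction,
\[Q\cdot F=2,\qquad Q\cdot S=1-n.\]
As $Q$ is irreducible and is not a section, $Q\cdot S\ge0$. So $n\in\{0,1\}$.

The double cover $Q\to\PP^1$ has two ramification points $q_1,q_2$. Let $F_j$
be the fiber through $q_j$. If $n=1$, put $S_j=S$. If $n=0$, let $S_j$ be the
member of the pencil $|S|$ through $q_j$. In both cases
\begin{equation}\label{eq:meet}
Q\cap(F_j\cup S_j)=\{q_j\}.
\end{equation}
For $j=1,2$ we define
\[U_j=Y\setminus\sigma^{-1}(Q\cup F_j\cup S_j),\]
and identify $U_j$ with its isomorphic image in $\FF_n$. We allow $q_j$ to be
one of the points $\sigma(E_i)$, so Eckardt points need no separate treatment.
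\end{sit}

\begin{lemma}\label{l:cyl}
The sets $U_1$ and $U_2$ are cylinders. A curve that is both $U_1$- and
$U_2$-invariant is one of $\ell,E_1,\dots,E_5$ or, if $n=1$, the curve
$\sigma^{-1}(S)$.
\end{lemma}

\begin{proof}
The complement of $F_1\cup S_1$ in $\FF_n$ is an affine plane. Choose
coordinates $x,y$ on it such that the ruling is given by $x$, and $F_2$ by
$x=0$. By \eqref{eq:meet}, every line $x=\mathrm{const}$ of this plane meets
$Q$ in two points, counted with multiplicity. So the equation of $Q$ is
quadratic in $y$ with constant leading coefficient. After completing the
square it reads $y^2=p(x)$. The roots of $p$ are branch points of $Q\to\PP^1$,
so $0$ is the only root, and it is simple because $Q$ is smooth. Rescaling
$x$, we get $Q=\{x=y^2\}$. Hence
\[U_1=\Spec\K[u^{\pm1},y],\qquad u=x-y^2.\]
The same argument applies to $U_2$.

Let $C$ be invariant for both cylinders, and suppose that it meets $U_1$. Then
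$\sigma(C)$ is the closure of a parabola $x-y^2=u_0$ with $u_0\ne0$. This curve
is none of $Q,F_2,S_2$, so it meets $U_2$ and is the closure of a fiber of
$U_2$. That fiber is isomorphic to $\AA^1$, so $\sigma(C)$ has only one point
outside $U_2$. But it contains the two points $(0,\pm\sqrt{-u_0})$ of $F_2$, a
contradiction.

Thus $C$ misses $U_1$ and, by symmetry, $U_2$. It remains to note that
$F_1\ne F_2$, and that $S_1\ne S_2$ for $n=0$ by \eqref{eq:meet}.
\end{proof}

\section{Pairs of cylinders}\label{s:pairs}

We keep the notation of \ref{sit:cyl} and introduce the positive integers
\[m_i=H\cdot E_i,\qquad h=H\cdot\sigma^*F,\qquad s=H\cdot\sigma^*S.\]

\begin{proposition}\label{pr:polar}
Both $U_1$ and $U_2$ are $H$-polar.
\end{proposition}

\begin{proof}
By the choice of $E_i$, we have $h=H\cdot(E_i+E_i')>2m_i$ for all $i$. If
$n=0$, then also $s>m_i$, because the member of $|S|$ through $\sigma(E_i)$
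pulls back to $E_i$ plus a nonzero effective divisor. Take a rational number
$a$ slightly larger than $\max m_i$. Then the numbers
\[c=h-2a,\qquad
b=\begin{cases}s-a&\text{if }n=0,\\ s+c&\text{if }n=1\end{cases}\]
are positive. The divisor $aQ+bF_j+cS_j$ has intersection numbers $h$ with $F$
and $s$ with $S$, so it is $\QQ$-linearly equivalent to $\sigma_*H$. Since
$H\sim\sigma^*\sigma_*H-\sum m_iE_i$, we obtain
\[H\sim_\QQ a\ell+\sum_{i=1}^5(a-m_i)E_i+b\,\sigma^*F_j+c\,\sigma^*S_j.\]
All coefficients on the right are positive, so this divisor is effective with
support $Y\setminus U_j$.
\end{proof}

\begin{proposition}\label{pr:max}
Let $D\sim kH$, $k\ge0$, be a nonzero divisor whose components are both $U_1$-
and $U_2$-invariant. Then the coefficient of $\ell$ in $D$ is strictly larger
than the coefficient of any other curve.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cyl},
\[D=\alpha\ell+\sum_{i=1}^5\beta_iE_i+\gamma\,\sigma^*S,\]
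where $\gamma=0$ if $n=0$. If $n=1$, then $S\cap Q=\varnothing$, so $\sigma^*S$
is a $(-1)$-curve disjoint from $\ell$ and from all $E_i$, and intersecting $D$
with it gives $\gamma=-ks$. So $\gamma=-nks$ in both cases. Intersecting $D$
with $\sigma^*F$ and with $E_i$, we find
\[2\alpha=kh-\gamma,\qquad \beta_i=\alpha-km_i.\]
If $k=0$, these formulas give $D=0$. Hence $k>0$, and then $\alpha>0\ge\gamma$
and $\alpha>\beta_i$ for all $i$.
\end{proof}

\section{Flexibility}\label{s:flex}

\begin{theorem}\label{th:main}
Suppose that $Y$ is a smooth del Pezzo surface of degree $3$ and that a very
ample divisor $H$ on $Y$ is not a rational multiple of $K_Y$ in
$\Pic Y\otimes\QQ$. Then $\SAut X$ has an open orbit in $X=\AffCone_HY$.
\end{theorem}

\begin{proof}
Assume the contrary, and let $D$ be the divisor given by
Proposition~\ref{pr:crit}. For any $H$-unbalanced line $\ell$, the two
cylinders attached to $\ell$ are $H$-polar by Proposition~\ref{pr:polar}, so
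the components of $D$ are invariant for both. By Proposition~\ref{pr:max},
$\ell$ is the unique curve with the largest coefficient in $D$. Since $D$ does
not depend on $\ell$, there is at most one $H$-unbalanced line. This
contradicts Lemma~\ref{l:lines}.
\end{proof}

\begin{corollary}
Under the same assumptions, $X$ is flexible in codimension one, and $\SAut X$
acts infinitely transitively on a dense open subset of $X$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{th:main} and~\ref{th:AFKKZ}.
\end{proof}

\begin{remark}
The open orbit contains $\pi^{-1}(U_1\cup U_2)$ for every $H$-unbalanced line.
Indeed, homotheties normalize $\SAut X$, so away from the vertex the open orbit
is $\pi^{-1}(V)$ for an open set $V\subset Y$. The $\G_a$-actions from the proof
of Proposition~\ref{pr:crit} show that $V\cap U_j$ is a union of fibers, and so
it omits only finitely many of them. By Lemma~\ref{l:cyl}, each fiber of one
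cylinder meets infinitely many fibers of the other. Hence it meets $V$, and
therefore lies in $V$. As in \cite{Per}, the exact complement of the open orbit
is not determined here.
\end{remark}

We finish with an example that shows why a second line is needed.

\begin{example}\label{ex}
Let $H=-2K_Y+E$ for a line $E$; this divisor is very ample by
\cite[Theorem V.4.11]{Har}. The function $\delta$ equals $-\frac43$ on $E$,
$\frac23$ on the ten lines meeting $E$, and $-\frac13$ on the remaining sixteen
lines. So these sixteen lines are $H$-unbalanced. For any of them we have
$n=1$, $\sigma^*S=E$, $m_i=2$, $h=5$ and $s=1$. Taking $a=\frac94$ gives
\[H\sim_\QQ\tfrac94\ell+\tfrac14\sum E_i+\tfrac32\sigma^*F_j+\tfrac12E.\]
At the same time,
\[H\sim3\ell+\sum E_i-E,\]
and this divisor is supported outside $U_1\cup U_2$. The corresponding rational
function of degree $1$ on $X$ is a unit on both $\pi^{-1}(U_1)$ and
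$\pi^{-1}(U_2)$. It is therefore preserved by the $\G_a$-actions lifted from
both cylinders, and these actions alone have no open orbit.

The pair $\{U_1,U_2\}$ is the collection used for this polarization in
\cite[Proposition 6.5]{Per}. The criterion there requires that no
$\QQ$-divisor equivalent to $H$, effective or not, be supported outside the
cylinders, whereas the verification covers only effective ones. In our proof
the invariant above is removed by passing to another of the sixteen lines.
\end{example}

\end{document}
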